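# Global Exponential and Prescribed-Time Unbiased Extremum Seeking with Map-Independent Tuning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an extremum seeker with constant probing frequencies whose output converges to the maximum of an unknown static map at a user-assigned exponential rate, from every initial condition. The result holds for every concave map with a nonempty bounded set of maximizers. Neither differentiability nor curvature is assumed, and the tuning depends only on the dimension and the desired rate. The unbiased seeker of Yilmaz, Diagne and Krstic attains such a rate locally, for $\mathcal C^4$ maps with a definite Hessian, under a gain condition that involves this Hessian. Our design replaces their scheduled amplitude and demodulation gain by a matrix amplitude and an output scale, both generated by feedback. Global convergence extends to quasi-concave maps, and the rate is retained if the map is concave near its maximizers. A chirped version converges globally in prescribed time. Two further strengthenings are shown to be impossible for seekers described by locally Lipschitz differential equations: an input rate valid for all smooth strictly concave maps and, in dimension at least two, an output rate valid for all quasi-concave maps.

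## 1 Introduction

**Background.** Extremum seeking (ES) optimizes an unknown map by perturbing its input and correlating the perturbation with the measured output. The classical analysis [9] gives convergence to a neighborhood of the optimum. A seeker is called *unbiased* if its input, perturbation included, converges to the optimum itself. We ask how much must be known about the map for this to happen at a rate chosen by the user.

### 1.1 Extremum seeking with unbiased convergence

Unbiased convergence is obtained in [3] when the optimal value is known, and in [13] by means of growing frequencies. Yilmaz, Diagne and Krstic [16, Theorem 1] obtain it exponentially, with constant frequencies and an unknown optimal value. Their input converges at an assigned rate $\lambda$ and their output at the rate $2\lambda$. The theorem is local and requires a $\mathcal C^4$ map with Hessian $H<0$ at the maximizer. The adaptation gain must exceed a multiple of $\lambda(-H)^{-1}$, and the required frequency depends on the map.

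The same authors give semi-global results in [17] for $\mathcal C^2$ maps satisfying two-sided power bounds. With constant frequencies, their exponential design needs quadratic growth and a gain chosen according to the growth constant. For flatter maps they obtain exponential convergence with unbounded frequencies. Tuning conditions for unbiased ES under delays are derived in [5]. Grushkovskaya and Eisa [2] obtain practical exponential convergence for flat, polynomial-like maps by exciting a Lie bracket matched to the degree of the map.

### 1.2 Global and nonsmooth extremum seeking

Practical stability is established in [10] for scalar quasi-convex costs, and global practical stability in [1] for classes of smooth costs. Williams [15] treats locally Lipschitz maps by matching the demodulation signal to a smoothing kernel. These results leave a residual error.

In discrete time, a convex function on a known bounded region can be minimized from its values at a geometric rate that depends only on the dimension [11]. Evolution strategies adapt the shape of a random search distribution [4], [12], [14]; see [8] for a recent analysis on quadratic costs. To our knowledge, no continuous-time seeker has been shown to converge globally and exactly at an exponential rate independent of the map.

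### 1.3 Contributions and organization

Section 2 presents such a seeker. It achieves the output rate of [16] globally, without smoothness or curvature, and with no map-dependent condition on gains or frequencies. On the maps considered in [16], it achieves both of the local rates proved there. Section 3 gives the prescribed-time version, and Section 4 proves the impossibility results. Section 5 concludes, and the appendices prove two geometric lemmas.

Several ingredients are borrowed. Matched demodulation follows [15], with a different kernel. Moving a search distribution along the gradient of an expected utility, in its own affine coordinates, is the principle of [12], [14]. Our Lyapunov function is modeled on Karmarkar's potential [7], and Lemma 2(b) is an analogue of John's inclusion for inscribed ellipsoids [6]. The time dilation in Section 3 is that of [16]. What is new is the feedback law, an averaging estimate uniform over all quasi-concave maps, and the global analysis.

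## 2 Global Exponential Unbiased Extremum Seeker for Static Maps

Let $h:\mathbb R^n\to\mathbb R$ be unknown, and let $y(t)=h(\theta(t))$ be measured for $t\ge t_0$. Write
$$L_\ell=\{\theta:h(\theta)\ge\ell\},\qquad h^*=\max h,\qquad \Theta^*=L_{h^*}.$$

**Assumption 1.** The map $h$ is continuous, every $L_\ell$ is convex and bounded, and $\{h=\ell\}$ has zero volume for every $\ell<h^*$.

**Assumption 2.** The map $h$ is concave on $L_{\ell_0}$ for some $\ell_0<h^*$.

Every concave map with a nonempty bounded set of maximizers satisfies both assumptions.

The design uses the $\mathcal C^1$ saturation
$$\sigma(s)=\begin{cases}0,&s\le0,\\ 3s^2-2s^3,&0\le s\le1,\\ 1,&s\ge1.\end{cases}$$
For an integer $N$, set $\omega_i=N^{i-1}\omega$. The perturbation signal $S$ and the demodulation signals $W$ and $M$ are
$$\begin{gathered}S_i(t)=\sin\omega_it,\qquad W(t)=\prod_{j=1}^n\tfrac83\cos^4\omega_jt,\\ M_i(t)=8\sin\omega_it\,\cos^2\omega_it\prod_{j\ne i}\tfrac83\cos^4\omega_jt.\end{gathered}\tag{1}$$
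The input, the normalized output and a scalar amplitude $\alpha$ are given by
$$\theta=\hat\theta+\alpha AS(t),\qquad s=\frac{y-\eta}{r},\qquad \dot\alpha=\Omega\big(\sigma(s+2)-\alpha\big).\tag{2}$$
Here $A\in\mathbb R^{n\times n}$ is the matrix amplitude, $\eta$ is an output threshold, and $r$ is an output scale. With the gate $b=\sigma(N(\alpha-1)+2)$, the low-pass filters are
$$\begin{aligned}
\dot{\hat P}&=\omega_l\big(b\,\sigma(s)W-\hat P\big),&\dot{\hat G}&=\omega_l\big(b\,\sigma(s)M-\hat G\big),\\
\dot{\hat\Gamma}&=\omega_l\big(b\,\sigma(s)(MS^T-WI)-\hat\Gamma\big),&\dot{\hat R}&=\omega_l\big(b\,s\sigma'(s)W-\hat R\big).
\end{aligned}\tag{3}$$
With the gate $\chi=\sigma(10\hat P-7)$, the update laws are
$$\begin{aligned}
\dot{\hat\theta}&=k\chi A\hat G,&\dot A&=k\chi A(\hat\Gamma+cI),\\
\dot\eta&=kr\big[\chi\kappa-(1-\chi)\big],&\dot r&=kr\big[\chi(c-\hat R)+(1-\chi)\big],
\end{aligned}\tag{4}$$
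where $\kappa=c^2/(64n)$. A state is *admissible* if $\det A\ne0$, $r>0$ and $0\le\alpha\le1$. Given a desired rate $\lambda>0$, we require
$$k\ge\lambda/\gamma,\qquad \omega_l\ge N^2k,\qquad \omega\ge N\omega_l,\qquad \Omega\ge N^{n+1}\omega.\tag{5}$$
The constants $c$ and $\gamma$ are supplied by Theorem 1.

The state $\hat P$ estimates the weighted fraction of the probing region on which the output exceeds the threshold. When this fraction is small, the seeker holds its position and lowers the threshold. When it is large, the seeker raises the threshold and fits the probing region to the corresponding superlevel set. The amplitude $\alpha$ retracts the probe whenever the output falls well below the threshold.

**Theorem 1.** *There exist $c,\gamma\in(0,1)$ and $\bar N$, depending only on $n$, with the following property. Let $\lambda>0$ and $N\ge\bar N$, let (5) hold, and let $h$ satisfy Assumption 1. Then every maximal solution of (2)–(4) with an admissible initial state is defined and bounded on $[t_0,\infty)$, and:*

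*(i) $y(t)\to h^*$ and $\operatorname{dist}(\theta(t),\Theta^*)\to0$.*

*(ii) Under Assumption 2, there is a constant $B$, depending on $h$ and the solution, such that*
$$0\le h^*-y(t)\le Be^{-2\lambda(t-t_0)},\qquad t\ge t_0.\tag{6}$$

*(iii) If, in addition, there are $m,p>0$ such that*
$$h^*-h(\theta)\ge m\operatorname{dist}(\theta,\Theta^*)^p\quad\text{near }\Theta^*,\tag{7}$$
*then $\operatorname{dist}(\theta(t),\Theta^*)=\mathcal O(e^{-2\lambda t/p})$.*

The seeker uses none of $\ell_0$, $m$, $p$. For example, one tuning serves all negative definite quadratics in the plane, and also the map $-|\theta_1-\theta_2|-(\theta_1+\theta_2)^4$, which is nonsmooth in one direction and flat in another. Solutions exist because the vector field is continuous. They are unique if $h$ is locally Lipschitz, in particular if $h$ is concave.

**Proof.** After rescaling time we may take $k=1$, and it suffices to prove (6) with $\gamma$ in place of $\lambda$. The letter $C$ and the constants in $\mathcal O(1/N)$ depend only on $n$. In particular, they do not depend on $h$, the solution, $N$, the frequencies, or $c\in(0,1)$. We fix $c$ in Step 3 and then take $\bar N$ large enough for finitely many requirements involving only $n$ and $c$. Matrices carry the Frobenius norm.

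**Step 1: Normalized coordinates.** The filter inputs in (3) are bounded by $C$, so $\hat\Xi=(\hat P,\hat G,\hat\Gamma,\hat R)$ is bounded. By (4), the quantities $\hat\theta,A,A^{-1},\eta,r,1/r$ grow at most exponentially. Also, $\alpha$ stays in $[0,1]$. Thus the solution exists and is admissible for all $t\ge t_0$.

Choose $t_1\ge t_0+1$ such that $|\hat\Xi(t)|\le C$ for $t\ge t_1-1$. If $|\hat\Xi(t_0)|\le1$, we can take $t_1=t_0+1$.

Let $Q=[-1,1]^n$ and
$$\rho(u)=\prod_{i=1}^n\frac8{3\pi}(1-u_i^2)_+^{3/2}.$$
This is an even $\mathcal C^1$ probability density, supported on $Q$ and bounded by $1$. We write $\rho(K)=\int_K\rho$. For given $(\hat\theta,A,\eta,r)$, define
$$\bar s(u)=\frac{h(\hat\theta+Au)-\eta}{r},\qquad w(u)=\sigma(\bar s(u)),\qquad u\in\mathbb R^n.$$
Both functions are quasi-concave. Set
$$\begin{gathered}P=\int w\rho,\qquad G=-\int w\nabla\rho,\qquad \Gamma=-\int w\,(\nabla\rho\,u^T+\rho I),\\ R=\int\bar s\,\sigma'(\bar s)\rho,\qquad D=\int\sigma'(\bar s)\rho,\end{gathered}\tag{8}$$
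and $\Xi=(P,G,\Gamma,R)$. Then $|\Xi|\le C$ and $0\le R\le D\le3/2$.

A change of variables gives
$$P=|\det A|^{-1}\int\sigma\Big(\frac{h(x)-\eta}r\Big)\rho\big(A^{-1}(x-\hat\theta)\big)\,dx.$$
Hence $P$ is a $\mathcal C^1$ function of the state, although $h$ is only continuous. Differentiation along (4) yields the exact identity
$$\dot P=\chi\big[G^T\hat G+\langle\Gamma,\hat\Gamma+cI\rangle+R(\hat R-c)-\kappa D\big]+(1-\chi)(D-R).\tag{9}$$

The next two lemmas are proved in the appendices. For a convex set $K$, write
$$K^{+\delta}=K+\delta Q,\qquad K^{-\delta}=\{u:u+\delta Q\subset K\},$$
and put $\delta_0=1/(n2^{n+6})$.

**Lemma 1.** *Let $K\subset\mathbb R^n$ be convex.*

*(a) $\operatorname{vol}\big(Q\cap(K^{+\delta}\setminus K^{-\delta})\big)\le n2^{n+1}\delta$ for every $\delta>0$.*

*(b) If $\rho(K)\ge0.55$, then $\delta_0Q\subset K$ and $\int_K\operatorname{div}(u\rho)\ge n\delta_0^n(1-\rho(K))$.*

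**Lemma 2.** *Let $Z^2=|G|^2+|\Gamma+cI|^2+(R-c)^2$. There is $\gamma_0\in(0,1/2]$, depending only on $n$, such that the following hold.*

*(a) If $0.6\le P\le0.9$, then $|\Gamma|^2+R^2\ge\gamma_0$.*

*(b) If $Z^2<4\kappa$, then $\operatorname{vol}(Q\cap\{0<\bar s<1\})\ge3c/4$, and every maximizer $\zeta$ of $w$ over $\mathbb R^n$ satisfies $|\zeta|\le C/c$.*

*(c) If $Z^2<4\kappa$, $\eta<h^*$, and $h$ is concave on $L_\eta$, then $r\ge\gamma_0c^2(h^*-\eta)$.*

**Step 2: Averaging uniformly in the map.** We show that, for $t\ge t_1$,
$$\hat P(t)\le P(t)+\frac CN,\qquad\text{and}\qquad P(t)\ge0.6\ \Longrightarrow\ |\hat\Xi(t)-\Xi(t)|\le\frac CN.\tag{10}$$
No Lipschitz bound on $\bar s$ is available, so we use the convexity of its superlevel sets.

Fix $t\ge t_1$ and form $\bar s$ from the state at time $t$. Let
$$K_a=\{\bar s>a\},\qquad u(\tau)=A(t)^{-1}\big(\theta(\tau)-\hat\theta(t)\big).$$
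For $\tau\in[t-2/N,t]$, equations (4) show that each of
$$A(t)^{-1}A(\tau)-I,\quad A(t)^{-1}\big(\hat\theta(\tau)-\hat\theta(t)\big),\quad \frac{r(\tau)}{r(t)}-1,\quad\frac{\eta(\tau)-\eta(t)}{r(t)}$$
is $\mathcal O(1/N)$. Consequently, uniformly for $|a|\le1$,
$$u(\tau)=\alpha(\tau)S(\tau)+\mathcal O(1/N),\qquad s(\tau)>a\iff\bar s(u(\tau))>a+\mathcal O(1/N).\tag{11}$$
Set $\delta=C_1/N$, with $C_1=C_1(n)$ large enough to absorb the errors of order $1/N$ in the inclusions below. Take $N$ so large that $\delta\le\delta_0$.

Partition the torus $(\mathbb R/2\pi\mathbb Z)^n$ into $N^n$ cells of side $2\pi/N$. For $\tau\in[t-1/N,t]$, let $\varphi$ be any point in the cell containing $(\omega_1\tau,\dots,\omega_n\tau)$, and let $v=(\sin\varphi_1,\dots,\sin\varphi_n)$. We claim that, for $a\in[0,1]$,
$$\mathbf 1\{v\in K_{a+\delta}^{-\delta}\}\le b(\tau)\,\mathbf 1\{s(\tau)>a\}\le\mathbf 1\{v\in K_{a-\delta}^{+\delta}\},\tag{12}$$
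where the left inequality is asserted only when $P(t)\ge0.6$.

For the right inequality, $b(\tau)>0$ implies $\alpha(\tau)>1-2/N$, and hence $u(\tau)\in v+\delta Q$. By (11), $s(\tau)>a$ implies $u(\tau)\in K_{a-\delta}$. Together these give $v\in K_{a-\delta}^{+\delta}$.

For the left inequality, suppose that $v+\delta Q\subset K_{a+\delta}$. Since $\rho(K_0)\ge P(t)\ge0.6$, Lemma 1(b) gives $\delta Q\subset K_0$. For $\tau'\in[\tau-N/\Omega,\tau]$, condition (5) gives $|S_i(\tau')-S_i(\tau)|\le1/N$. Therefore
$$u(\tau')\in\alpha(\tau')v+\delta Q=\alpha(\tau')(v+\delta Q)+(1-\alpha(\tau'))\,\delta Q\subset K_0.$$
On this interval we thus have $s>-1$ and $\dot\alpha=\Omega(1-\alpha)$, so $1-\alpha(\tau)\le e^{-N}\le1/N$. It follows that $b(\tau)=1$ and $u(\tau)\in v+\delta Q\subset K_{a+\delta}$, whence $s(\tau)>a$. This proves (12).

Now choose $\tau$ uniformly in an interval of length $2\pi/\omega$ inside $[t-1/N,t]$, and then choose $\varphi$ uniformly in its cell. The cell is indexed by the first $n$ base-$N$ digits of the fractional part of $\omega\tau/2\pi$. Hence $\varphi$ is uniform on the torus.

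Each scalar filter input in (3) has the form $b f(s)\Psi(\omega_1\tau,\dots,\omega_n\tau)$. Here $f(s)$ is $\sigma(s)$ or $s\sigma'(s)$, and $\Psi$ is a fixed trigonometric polynomial with $|\Psi(\varphi)|\le C\prod_j|\cos\varphi_j|$. The vector $v$ has density $\prod_j\big(\pi\sqrt{1-v_j^2}\big)^{-1}$. Comparing (1) with (8), we find that $\mathbb E[f(\bar s(v))\Psi(\varphi)]$ is exactly the corresponding entry of $\Xi(t)$. Moreover, for measurable $E$,
$$\mathbb E\big[\mathbf 1_E(v)|\Psi(\varphi)|\big]\le C\operatorname{vol}(E\cap Q).$$

Replacing the phases in $\Psi$ by $\varphi$ costs $\mathcal O(1/N)$. Also, $f(s)=\int_0^1f'(a)\mathbf 1\{s>a\}\,da$ with $|f'|\le6$. If $P(t)\ge0.6$, then by (12) the period average of the filter input differs from the entry of $\Xi(t)$ by at most
$$\frac CN+C\int_0^1\operatorname{vol}\big(Q\cap(K_{a-\delta}^{+\delta}\setminus K_{a+\delta}^{-\delta})\big)\,da.$$
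By Lemma 1(a), the integrand is at most $C\delta+\operatorname{vol}(Q\cap\{a-\delta<\bar s\le a+\delta\})$. By Fubini's theorem, the whole expression is $\mathcal O(1/N)$. For arbitrary $P(t)$, the right half of (12), together with $W\ge0$ and $\sigma'\ge0$, shows that the period average of $b\sigma(s)W$ is at most $P(t)+C/N$.

Finally, solve (3) over $[t-\Delta,t]$, where $\Delta\in[1/(2N),1/N]$ is a whole number of periods. The value at $t-\Delta$ has weight $e^{-\omega_l\Delta}\le e^{-N/2}$. Within one period, the kernel $\omega_le^{-\omega_l(t-\tau)}$ varies by a factor of at most $e^{2\pi/N}$. The estimates on period averages therefore give (10).

**Step 3: Capture from an arbitrary state.** Let $t\ge t_1$. If $P<0.6$, then $\hat P\le0.7$ by (10), so $\chi=0$ and $\dot P=D-R\ge0$. If $0.6\le P\le0.9$, then (10) and Lemma 2(a) bound the bracket in (9) below by $\gamma_0-C(c+1/N)$. Fix $c\in(0,1)$ so that $Cc\le\gamma_0/4$ in this bound. For large $N$,
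$$\dot P\ge\tfrac12\gamma_0\chi\qquad\text{whenever }P\le0.9.\tag{13}$$

Let $t_2\le\infty$ be the first time $t\ge t_1$ at which $P\ge0.9$. By (13), $\int_{t_1}^{t_2}\chi\le2/\gamma_0$. Equations (4) and Grönwall's inequality give, on $[t_1,t_2)$,
$$|A(t)|+|\hat\theta(t)-\hat\theta(t_1)|\le C|A(t_1)|,\qquad C^{-1}\le\frac{r(t)}{r(t_1)e^{t-t_1}}\le C.\tag{14}$$
All the sets $\hat\theta(t)+A(t)Q$ thus lie in a ball of radius $C|A(t_1)|$ about $\hat\theta(t_1)$. Let $d$ be the maximum of $|h-\eta(t_1)-r(t_1)|$ on this ball.

We have $1-\bar s=(\eta+r-h)/r$ and $|\dot\eta+\dot r|\le C\chi r$. Since $\sigma(1)=1$ and $\sigma'\le3/2$, it follows on $[t_1,t_2)$ that
$$\frac1{15}\le\frac23(1-P)\le\sup_Q|1-\bar s|\le\frac d{r(t)}+C\int_{t_1}^te^{-(t-\tau)}\chi(\tau)\,d\tau.$$
The last term has integral at most $C$ over $[t_1,t_2)$. Hence the times in this interval at which $r\ge30d$ form a set of measure at most $C$. Because $r$ grows as in (14), we conclude that
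$$t_2<\infty,\qquad r(t_2)+|\eta(t_2)-\eta(t_1)|\le C\big(r(t_1)+d\big).\tag{15}$$

By (13), $P\ge0.9$ for all $t\ge t_2$. Then $\hat P\ge0.8$, so $\chi=1$. Lemma 1(b) applies to $\{\bar s>0\}$, and $\bar s\ge1/2$ somewhere on $Q$. Thus, for $t\ge t_2$,
$$\dot\eta=\kappa r,\qquad 0<r\le2(h^*-\eta),\qquad \hat\theta+\delta_0AQ\subset L_\eta.\tag{16}$$
In particular $|A|\le C\operatorname{diam}L_\eta$, and the solution is bounded.

**Step 4: Convergence of the threshold.** Define
$$U=P+c\ln|\det A|+c\ln r.$$
For $t\ge t_2$, equations (9) and (10) give
$$\begin{aligned}\dot U&=G^T\hat G+\langle\Gamma+cI,\hat\Gamma+cI\rangle+(R-c)(\hat R-c)-\kappa D\\&\ge Z^2-\frac CN-\frac32\kappa\ \ge\ Z^2-2\kappa,\end{aligned}\tag{17}$$
provided $N$ is large. By (16), $U$ is bounded above. Hence $Z^2<4\kappa$ along a sequence of times tending to infinity.

The increasing function $\eta$ has a limit $\eta_\infty\le h^*$. Since $r$ is integrable and $|\dot r|\le Cr$, we have $r\to0$. Suppose that $\eta_\infty<h^*$, and pick $\ell\in(\eta_\infty,h^*)$. At large times $\eta+r\le\ell$, so $w=1$ on $A^{-1}(L_\ell-\hat\theta)$.

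Along the sequence, Lemma 2(b) confines this set to a ball of radius $C/c$. Since $L_\ell$ has positive volume, $|\det A|$ is bounded away from zero along the sequence. The same lemma gives
$$\operatorname{vol}\{\eta<h<\eta+r\}\ge\tfrac34c\,|\det A|.$$
But for every $\varepsilon>0$, the set on the left eventually lies in $\{|h-\eta_\infty|\le\varepsilon\}$. By Assumption 1, the volume of the latter tends to zero with $\varepsilon$. This contradiction proves $\eta\to h^*$.

**Step 5: Exponential rate of the threshold.** Let Assumption 2 hold, and consider times $t\ge t_2$ so large that $\eta\ge\ell_0$. Put
$$\beta=\frac4{\gamma_0c^2},\qquad V=\beta\ln(h^*-\eta)-U.$$
By (16) and (17),
$$\dot V\le-\beta\kappa\frac r{h^*-\eta}-Z^2+2\kappa.$$
If $Z^2\ge4\kappa$, the right side is at most $-2\kappa$. If $Z^2<4\kappa$, Lemma 2(c) gives the same bound. Thus $\dot V\le-2\kappa$ at all large times.

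By (16), $V\ge(\beta-c)\ln(h^*-\eta)-B_0$, with $B_0$ depending on the solution. Hence
$$h^*-\eta(t)\le B_1e^{-2\gamma(t-t_0)}\quad(t\ge t_2),\qquad \gamma:=\frac\kappa\beta=\frac{\gamma_0c^4}{256\,n}.\tag{18}$$

**Step 6: Convergence of the measured output.** The probing region may extend beyond $L_\eta$, where $h$ can fall steeply. The amplitude $\alpha$ controls these excursions. If $t\ge t_2$ and $y\le\eta-2r$, then $\dot\alpha=-\Omega\alpha$, and so
$$\dot\theta=\Omega(z-\theta),\qquad z=\hat\theta+\Omega^{-1}A\big[\hat G+\alpha(\hat\Gamma+cI)S+\alpha\dot S\big].$$
By (5), the bracket divided by $\Omega$ has norm at most $C/N^2\le\delta_0$. Therefore $z\in L_\eta$ by (16).

Given $t\ge t'\ge t_2$, let $\tau_0$ be the last time in $[t',t]$ at which $y\ge\eta-2r$. If there is none, let $\tau_0=t'$. Then $\theta(t)$ is the convex combination
$$\theta(t)=e^{-\Omega(t-\tau_0)}\theta(\tau_0)+\int_{\tau_0}^t\Omega e^{-\Omega(t-\tau)}z(\tau)\,d\tau.\tag{19}$$

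For $\ell<h^*$, choose $t'$ so that $\eta-2r\ge\ell$ from $t'$ onward. The distance to $L_\ell$ is a convex function, so (19) gives
$$\operatorname{dist}(\theta(t),L_\ell)\le e^{-\Omega(t-t')}\operatorname{dist}(\theta(t'),L_\ell).$$
Every limit point of the bounded function $\theta$ therefore lies in each $L_\ell$ with $\ell<h^*$, and hence in $\Theta^*$. This proves (i).

Under Assumption 2, choose $t'$ so that $y,\eta\ge\ell_0$ from $t'$ onward. Jensen's inequality applied to (19) gives
$$h^*-y(t)\le e^{-\Omega(t-\tau_0)}\big(h^*-y(\tau_0)\big)+\int_{\tau_0}^t\Omega e^{-\Omega(t-\tau)}\big(h^*-\eta(\tau)\big)\,d\tau.$$
Either $\tau_0=t'$, or $h^*-y(\tau_0)\le5(h^*-\eta(\tau_0))$ by (16). Since $\Omega\ge4\gamma$, estimate (18) shows that both terms are $\mathcal O(e^{-2\gamma t})$. This proves (ii). Part (iii) follows from (i), (6) and (7). $\blacksquare$

The theorem of [16] places no condition on the shape of $h$ away from the maximizer. Our seeker covers that setting as well.

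**Corollary 1.** *Tune the seeker as in Theorem 1. Suppose only that $h$ is concave on a ball about $\theta^*$, in which $\theta^*$ is the unique maximizer. There is $\varepsilon>0$ such that (i)–(iii) hold, with $\Theta^*=\{\theta^*\}$ and $h^*=h(\theta^*)$, for every admissible initial state satisfying*
$$|\hat\theta-\theta^*|+|A|+|\eta-h^*|+r\le\varepsilon,\qquad|\hat\Xi|\le1.$$
*In particular, at a local maximum of a $\mathcal C^2$ map with negative definite Hessian, $\theta$ converges at the rate $\lambda$ and $y$ at the rate $2\lambda$, whatever the Hessian is.*

**Proof.** Choose $\ell_0<h^*$ so that the set $L$ of points of the ball with $h\ge\ell_0$ is a compact subset of its interior. Redefine $h$ outside $L$ as $\ell_0-\operatorname{dist}(\cdot,L)$. The new map satisfies Assumptions 1 and 2.

Apply the preceding proof with $t_1=t_0+1$. By (4) and (14), $|\theta-\theta^*|\le C\varepsilon$ up to time $t_2$. By (15) and continuity of $h$, we have $\eta(t_2)\to h^*$ as $\varepsilon\to0$, uniformly over these initial states. After $t_2$, (16) gives $|\theta-\theta^*|\le C\operatorname{diam}L_{\eta(t_2)}$, which also tends to zero with $\varepsilon$. For small $\varepsilon$, the input never leaves the interior of $L$, where the two maps agree and are locally Lipschitz. The last assertion is the case $p=2$. $\blacksquare$

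**Remark 1.** The system (2)–(4) is periodic in time, and Theorem 1 applies from every admissible state. If the map is replaced during operation by another one satisfying the assumptions, the seeker converges to the new optimum without a reset.

## 3 Global Unbiased Prescribed-Time Extremum Seeker for Static Maps

Fix $T>0$ and $q\ge1$. Following [16], define on $[t_0,t_0+T)$
$$\mu(t)=\frac T{T+t_0-t},\qquad\check\tau(t)=t_0+\int_{t_0}^t\mu^q(\tau)\,d\tau.$$
The prescribed-time seeker is obtained by multiplying the right side of every differential equation in (2)–(4) by $\mu^q(t)$, and by evaluating $S$, $W$ and $M$ at $\check\tau(t)$.

**Theorem 2.** *Choose the parameters as in Theorem 1, and let Assumption 1 hold. From every admissible initial state, the solutions of the prescribed-time seeker are defined and bounded on $[t_0,t_0+T)$, and*
$$y(t)\to h^*,\qquad\operatorname{dist}(\theta(t),\Theta^*)\to0\qquad\text{as }t\to t_0+T.$$
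*If also $q>1$, Assumption 2 and (7) hold, and $\Theta^*$ is a single point, then $\dot\theta$ is bounded and tends to zero.*

**Proof.** The function $\check\tau$ maps $[t_0,t_0+T)$ increasingly onto $[t_0,\infty)$, and in this time variable the system is (2)–(4). Theorem 1(i) gives the first assertion.

For the second, (2) and (4) bound $|d\theta/d\check\tau|$ by a constant times $|A|$. By (7), (16) and (18), $|A|=\mathcal O(e^{-2\lambda\check\tau/p})$. On the other hand, $\mu^{q-1}=1+(q-1)(\check\tau-t_0)/T$, so $\mu^q$ grows only as a power of $\check\tau$. Hence $\dot\theta=\mu^q\,d\theta/d\check\tau\to0$. $\blacksquare$

## 4 Limits on Assignable Convergence Rates

One might hope to delete (7) from Theorem 1(iii), or Assumption 2 from Theorem 1(ii). Neither is possible, even with growing gains and frequencies and an arbitrarily slow target rate.

Consider any finite-dimensional seeker
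$$\dot x=F_1(t,x,y),\qquad\theta=F_2(t,x),\qquad x(t_0)=x_0,\tag{20}$$
where $x$ ranges over an open set and $F_1,F_2$ are locally Lipschitz. Suppose that its solutions exist on $[t_0,\infty)$ for all maps satisfying Assumption 1.

**Theorem 3.** *Let $\psi(t)>0$ tend to zero as $t\to\infty$. For every seeker (20):*

*(i) There is a $\mathcal C^\infty$ strictly concave map with maximizer $\theta^*$ such that $\limsup_{t\to\infty}|\theta(t)-\theta^*|/\psi(t)=\infty$.*

*(ii) If $n\ge2$, there is a map satisfying Assumption 1 such that $\limsup_{t\to\infty}(h^*-y(t))/\psi(t)=\infty$.*

**Proof.** In both parts we construct locally Lipschitz maps $h_j$ that satisfy Assumption 1 and whose maximizers form nested closed balls $\mathcal B_j$. Let $\theta^{(j)}$ be the input that (20) generates for $h_j$.

**Step 1: No input rate.** Let $\Phi(v)=\int_0^{\max(v,0)}e^{-1/\xi}\,d\xi$. If $\mathcal B_j$ has center $o_j$ and radius $\varrho_j$, put
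$$f_j(\theta)=\Phi\big(|\theta-o_j|^2-\varrho_j^2\big).$$
This function is smooth and convex, vanishes exactly on $\mathcal B_j$, and has a positive definite Hessian outside $\mathcal B_j$. We take $h_j=-\sum_{i\le j}\varepsilon_if_i$, starting from any ball $\mathcal B_1$ and $\varepsilon_1=1$.

Given $h_j$, choose $T_j\ge t_0+j$ with $j\psi(T_j)\le\varrho_j/4$. Choose $\mathcal B_{j+1}\subset\mathcal B_j$ of radius $\varrho_j/4$, at distance at least $\varrho_j/2$ from $\theta^{(j)}(T_j)$. By continuous dependence, there are a compact set $E_j$ and $d_j>0$ such that every smooth map within $d_j$ of $h_j$ on $E_j$ produces
$$|\theta(T_j)-\theta^{(j)}(T_j)|\le\varrho_j/4.$$
Choose $\varepsilon_{j+1}>0$ so small that $\varepsilon_{j+1}f_{j+1}\le2^{-j}d_i$ on $E_i$ for all $i\le j$. Require also that the $\mathcal C^j$ norm of $\varepsilon_{j+1}f_{j+1}$ on $\{|\theta|\le j\}$ be at most $2^{-j}$.

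The limit $h=\lim h_j$ is smooth. It is maximized only at the common point $\theta^*$ of the balls, and its Hessian is negative definite elsewhere, so it is strictly concave. By construction, $|\theta(T_j)-\theta^*|\ge\varrho_j/4\ge j\psi(T_j)$ for every $j$.

**Step 2: No output rate.** For closed balls $\mathcal B'\subset\operatorname{int}\mathcal B$, let $g_{\mathcal B,\mathcal B'}:\mathbb R^n\to[0,1]$ be the Lipschitz function whose superlevel set at height $a\in(0,1]$ is $(1-a)\mathcal B+a\mathcal B'$. Start from $h_1=-\operatorname{dist}(\cdot,\mathcal B_1)$.

Given $h_j$, choose $T_j\ge t_0+j$ with $j\psi(T_j)\le2^{-j}$. Since $n\ge2$, the Lipschitz curve $\theta^{(j)}([t_0,T_j])$ is a compact null set. It therefore misses a closed ball $\mathcal B'\subset\operatorname{int}\mathcal B_j$. For small $\varepsilon\in(0,2^{-j})$, the input generated by $h_j+\varepsilon g_{\mathcal B_j,\mathcal B'}$ still misses $\mathcal B'$ up to time $T_j$. Let $\mathcal B_{j+1}$ be concentric with $\mathcal B'$, with half its radius, and set
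$$h_{j+1}=h_j+\varepsilon g_{\mathcal B_j,\mathcal B'}+2^{-j}g_{\mathcal B',\mathcal B_{j+1}}.$$

The uniform limit $h$ is continuous. Below its maximum, its superlevel sets are balls and its level sets are spheres, so Assumption 1 holds. Outside the ball $\mathcal B'$ of stage $j$, it equals $h_j+\varepsilon g_{\mathcal B_j,\mathcal B'}$. The input generated by $h$ therefore misses that ball up to time $T_j$, and $h^*-y(T_j)\ge2^{-j}\ge j\psi(T_j)$. $\blacksquare$

## 5 Conclusion

A single periodic seeker, tuned from the dimension and the desired rate, drives the output of every concave map with a nonempty bounded set of maximizers to its maximum, globally and exponentially. The input converges exponentially whenever the maximum has finite order, and that order need not be known. By Theorem 3, neither the growth hypothesis for the input rate nor the local concavity hypothesis for the output rate can simply be dropped.

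The results concern static maps and exact measurements. The rate is uniform over maps, but the prefactor in (6) is not. The time-scale separations required by the proof are very conservative and grow rapidly with $n$, so they are not a practical tuning rule. Moderate frequency ratios, measurement noise and plant dynamics are not treated here.

## Appendix A. Proof of Lemma 1

**(a)** The cube $\delta Q$ is the sum of $n$ coordinate segments of length $2\delta$. Dilating or eroding a convex set by one such segment preserves convexity. It changes the intersection with each line parallel to the segment by a set of length at most $2\delta$, and hence changes the volume inside $Q$ by at most $2^n\delta$. Each of $K^{+\delta}$ and $K^{-\delta}$ is obtained from $K$ by $n$ such operations.

**(b)** By (a) and $\rho\le1$, we have $\rho(K^{-\delta_0})\ge0.55-1/32>1/2$. Since $\rho$ is even, $K^{-\delta_0}$ contains two opposite points. It is convex, so it contains the origin. Thus $\delta_0Q\subset K$.

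Write $u=\xi e$ with $e\in\partial Q$ and $0\le\xi\le1$. Then $du=\xi^{n-1}d\xi\,de$, where $de$ is surface measure (counting measure if $n=1$). Let $\xi_e=\sup\{\xi\le1:\xi e\in K\}$, so that $\xi_e\ge\delta_0$. Since $\xi^{n-1}\operatorname{div}(u\rho)=\partial_\xi(\xi^n\rho(\xi e))$,
$$\int_K\operatorname{div}(u\rho)=\int_{\partial Q}\xi_e^n\rho(\xi_ee)\,de\ge\delta_0^n\int_{\partial Q}\rho(\xi_ee)\,de.$$
The density $\rho$ decreases along rays, so
$$1-\rho(K)=\int_{\partial Q}\int_{\xi_e}^1\rho(\xi e)\,\xi^{n-1}d\xi\,de\le\frac1n\int_{\partial Q}\rho(\xi_ee)\,de.$$
The two inequalities give the claim. $\blacksquare$

## Appendix B. Proof of Lemma 2

**(a)** For $0\le s\le1$,
$$\sigma(s)(1-\sigma(s))=s^2(1-s)^2(3-2s)(1+2s)\le6s^2(1-s)=s\sigma'(s).$$
Let $K=\{w\ge1/2\}$, a convex set. Then $|w-\mathbf 1_K|^2\le w(1-w)\le\bar s\sigma'(\bar s)$, and so $\int|w-\mathbf 1_K|^2\rho\le R$.

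The integral $\int_Q(\operatorname{div}(u\rho))^2/\rho$ is finite, because its integrand is bounded by $C\sum_i(1-u_i^2)^{-1/2}$. Since $\operatorname{tr}\Gamma=-\int w\operatorname{div}(u\rho)$, the Cauchy–Schwarz inequality gives
$$|P-\rho(K)|\le\sqrt R,\qquad\Big|\operatorname{tr}\Gamma+\int_K\operatorname{div}(u\rho)\Big|\le C\sqrt R.$$
If $\sqrt R\le0.05$, then $0.55\le\rho(K)\le0.95$, and Lemma 1(b) yields
$$\sqrt n\,|\Gamma|\ge-\operatorname{tr}\Gamma\ge n\delta_0^n/20-C\sqrt R.$$
In either case, $|\Gamma|^2+R^2$ is bounded below by a positive number depending only on $n$.

**(b)** The hypothesis reads $Z<c/(4\sqrt n)$, so $R\ge3c/4$. The integrand defining $R$ is at most $1$ and vanishes outside $Q\cap\{0<\bar s<1\}$. This proves the volume bound.

Let $\zeta\ne0$ maximize $w$. Put $e=\zeta/|\zeta|$ and
$$g(u)=\rho(u)\Big(1+\frac{e^Tu}{\sqrt n}\Big)\ge0.$$
Quasi-concavity gives $w((1-\varepsilon)u+\varepsilon\zeta)\ge w(u)$ for $0\le\varepsilon<1$. Hence the function
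$$\varepsilon\mapsto\int w\big((1-\varepsilon)u+\varepsilon\zeta\big)g(u)\,du=(1-\varepsilon)^{-n}\int w(u)\,g\Big(\frac{u-\varepsilon\zeta}{1-\varepsilon}\Big)du$$
has a nonnegative derivative at $0$. Computing it from the right side and using (8), we obtain
$$0\le\int w\operatorname{div}(ug)+|\zeta|\Big(e^TG+\frac{e^T\Gamma e}{\sqrt n}\Big).$$
The integral is at most $C$, while $e^TG\le c/(4\sqrt n)$ and $e^T\Gamma e\le-3c/4$. Therefore $0\le C-c|\zeta|/(2\sqrt n)$, which bounds $|\zeta|$ as claimed.

**(c)** Let $\vartheta=r/(h^*-\eta)$. We may assume $\vartheta<1/2$. Choose $\theta^*\in\Theta^*$ and set $\zeta=A^{-1}(\theta^*-\hat\theta)$. Then $\bar s(\zeta)=1/\vartheta$, and $|\zeta|\le C/c$ by (b). The function $\bar s$ is concave on the convex set $K=\{\bar s>0\}$.

For $u\in Q$ with $0<\bar s(u)<1$, define $u'$ by $u=(1-\vartheta)u'+\vartheta\zeta$. If $u'$ belonged to $K$, concavity would give $\bar s(u)>\vartheta\bar s(\zeta)=1$. Thus $u'\notin K$, while
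$$|u'-u|=\frac{\vartheta}{1-\vartheta}|u-\zeta|\le\frac{C\vartheta}c.$$
It follows that $u\in K\setminus K^{-\delta}$ with $\delta=C\vartheta/c$. Part (b) and Lemma 1(a) now give $3c/4\le C\vartheta/c$, that is, $\vartheta\ge c^2/C$.

Take $\gamma_0$ to be the smallest of $1/2$, the lower bound found in (a), and this last constant $1/C$. $\blacksquare$
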